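\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{definition}[theo]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\IP}[1]{\langle #1\rangle}

\title{\bf Generalized Calabi--Yau manifolds with unavoidable type change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct infinitely many closed six-manifolds which admit a generalized Calabi--Yau structure, but admit none of constant type for any twisting 3-form. The structures can be described by lifting Dirac structures through the reduction of a Courant algebroid by a complex isotropic subbundle. The same method gives isolated points of type change, with prescribed singularity, on projective threefolds. We also determine the dimensions and minimal types for which type change occurs, and show that in dimension six it is incompatible with the $\del\delbar$-lemma.
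\end{abstract}

\tableofcontents

\section{Introduction}

A symplectic form and a holomorphic volume form are two instances of one object, a closed pure spinor for $TM\oplus T^*M$. Hitchin \cite{Hit} called such an object a generalized Calabi--Yau structure, and it later emerged as the geometry required by supersymmetric flux compactifications \cite{GMPT}. At each point the structure has a \emph{type}, the number of its complex directions, and this may vary from point to point. One would like to know whether this freedom produces any new manifolds.

For generalized complex structures it does. Cavalcanti and Gualtieri \cite{CG07,CG09} found type-changing structures on four-manifolds which are neither complex nor symplectic; see \cite{CKW,CW} for later developments. These examples are generically symplectic, and such a structure cannot change type if it is Calabi--Yau. To our knowledge the corresponding question for Hitchin's structures has remained open:
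\begin{quote}
\emph{If a closed manifold is generalized Calabi--Yau, must it admit a generalized Calabi--Yau structure of constant type?}
\end{quote}

In this paper we show that the answer is no, already in dimension six, the first dimension in which the type can change. Our examples are K3 bundles over Riemann surfaces. They are not symplectic, they have no almost complex structure with $c_1=0$, and their characteristic classes also exclude the two intermediate types. The existence statement holds without twisting, while the obstruction holds for every twisting 3-form.

The method can be phrased in terms of the reduction theory of Bursztyn, Cavalcanti and Gualtieri \cite{BCG}, in which an isotropic subbundle $K$ of a Courant algebroid transports Dirac structures to $K^\perp/K$. We take $K$ to be complex and run the procedure backwards. The reduced data are then holomorphic, and the nondegeneracy of the lifted structure can be read off from them. For a flat K3 bundle, the problem becomes one about three meromorphic functions on a curve. For a K\"ahler manifold, nondegeneracy is automatic.

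Several earlier constructions are close to ours. The compact generalized Calabi--Yau structures on nilmanifolds \cite{CG04} and on symplectic fibrations over the torus \cite{BaCG} have constant type. Compact examples with type change can be obtained from the twistor threefolds $\Sigma\times F$ of Calabi \cite{Cal} and Fei \cite{Fei}, where $F$ is hyperk\"ahler, by adding a holomorphic 1-form of $\Sigma$ to the holomorphic volume form. We regard these, and their higher-dimensional analogues, as known (compare \cite{Hit}). Their type change disappears when the 1-form is scaled to zero. The families of structures on a K3 surface which we use are those of \cite{Huy,GS}. Reduction by a complex isotropic subbundle is due to Gualtieri \cite{GuGK}, who used it to extract holomorphic Dirac structures from a generalized K\"ahler manifold.

Section~\ref{two} recalls the definitions and derives the restrictions on the type. Section~\ref{three} develops the lifting procedure. Section~\ref{four} contains the main result, Theorem~\ref{main}, which we prove in dimension six only. In Section~\ref{five} we realize every isolated hypersurface singularity in three variables as a point of type change on a projective threefold. We also show there that compact examples with type change exist precisely in even dimensions at least six, and simply connected ones precisely in even dimensions at least eight. Section~\ref{six} shows that in dimension six the $\del\delbar$-lemma forces the type to be constant.

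\section{Generalized Calabi--Yau structures}\label{two}

All manifolds are connected. The facts recalled in Section~\ref{spinors} may be found in \cite{Hit,GuGC}.

\subsection{Pure spinors and type}\label{spinors}

Let $M$ have dimension $2n$, let $H$ be a closed real 3-form, and put $d_H=d+H\wedge$. The bundle $E=TM\oplus T^*M$ has a pairing of signature $(2n,2n)$ and acts on forms:
\[
\IP{X+\xi,Y+\eta}=\tfrac12(\xi(Y)+\eta(X)),\qquad (X+\xi)\cdot\rho=i_X\rho+\xi\wedge\rho .
\]
A nonzero complex form $\rho$ at a point is \emph{pure} if its annihilator $L\subset E_\C$ is maximal isotropic. Equivalently,
\[
\rho=e^{\tau}\wedge\theta,
\]
where $\tau$ is a complex 2-form and $\theta$ is a nonzero decomposable form. The degree $k$ of $\theta$ is the \emph{type}, and the factors of $\theta$ span $L\cap T^*_\C M$.

The Mukai pairing is $(\varphi,\psi)=(\varphi^\top\wedge\psi)_{top}$, where $\top$ reverses the order of factors. We call a pure form \emph{nondegenerate} if it satisfies the equivalent conditions
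\begin{equation}\label{nondeg}
L\cap\overline L=0,\qquad (\rho,\overline\rho)\neq0,\qquad \theta\wedge\overline\theta\wedge(\im\tau)^{n-k}\neq0 .
\end{equation}

\begin{definition}
A \emph{generalized complex structure} on $(M,H)$ is a line bundle of forms, called the canonical bundle, whose local generators $\rho$ are pure, nondegenerate, and satisfy $d_H\rho=v\cdot\rho$ for some section $v$ of $E_\C$. A \emph{generalized Calabi--Yau structure} is a global form $\rho$, pure and nondegenerate at every point, with $d_H\rho=0$.
\end{definition}

The type is at most $n$ and has constant parity. We write $\rho_j$ for the component of $\rho$ of degree $j$. If a generalized Calabi--Yau structure has minimal type $k$, then $\rho_j\equiv0$ for $j<k$, so $d\rho_k=0$. The type exceeds $k$ exactly on the zero set of $\rho_k$.

\subsection{Restrictions on the type}

We use the local classification of Abouzaid--Boyarchenko and Bailey \cite{AB,Bai}: near any point, a generalized complex structure is equivalent, by a diffeomorphism and a $B$-field transformation, to the product of a symplectic structure and a holomorphic Poisson structure.

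\begin{lemma}\label{max}
On a compact generalized complex manifold, let $\alpha,\beta$ be closed complex 1-forms which are sections of $L$. If $\alpha+\overline\beta$ is exact, then $\alpha=\beta=0$.
\end{lemma}

\begin{proof}
In a product chart as above, a 1-form lying in $L$ is a $(1,0)$-form along the complex factor. Hence $\alpha$ and $\beta$ are locally differentials of holomorphic functions on that factor. If $\alpha+\overline\beta=dh$, then $\re h$ and $\im h$ are locally pluriharmonic functions on that factor. The set where either attains its maximum is open and closed, so $h$ is constant. Therefore $\alpha=-\overline\beta$ lies in $L\cap\overline L=0$.
\end{proof}

\begin{prop}\label{necessary}
Suppose that a generalized Calabi--Yau structure on a compact $2n$-manifold $M$ has nonconstant type, with minimum $k$. Then $1\le k\le n-2$. If $k=1$, then $b_1(M)\geq2$.
\end{prop}

\begin{proof}
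The function $\rho_0$ is constant, so $k=0$ would make the type zero everywhere. Some point has type at least $k+2$, so $k+2\le n$. If $k=1$, then $\rho_1$ is a nonzero closed section of $L$. By Lemma~\ref{max}, the classes of $\rho_1$ and $\overline{\rho_1}$ are linearly independent.
\end{proof}

Next we record what constant type implies in dimension six.

\begin{prop}\label{constant}
Let $M$ be a closed oriented six-manifold. Suppose that $(M,H)$ has a generalized complex structure of constant type $k$, inducing either orientation, whose canonical bundle is topologically trivial.
\begin{itemize}
\item[i)] If $k=0$, then $M$ is symplectic and $H$ is exact.
\item[ii)] If $k=1$, then $\chi(M)=0$.
\item[iii)] If $k=2$, then $24$ divides $\chi(M)$, and $w_2(M)$ has an integral lift $e$ with
\begin{equation}\label{typetwo}
\int_M (e^3-e\,p_1)=2\chi(M).
\end{equation}
\item[iv)] If $k=3$, then $w_2(M)=0$.
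\end{itemize}
\end{prop}

\begin{proof}
If $k=0$, the canonical bundle has a global generator $e^\tau$, and integrability reads $d\tau+H=0$. Thus $\im\tau$ is symplectic and $H=-d\re\tau$.

In general, \eqref{nondeg} shows that the real kernel $A$ of $\theta\wedge\overline\theta$ is a symplectic vector bundle of rank $6-2k$. The quotient $N=TM/A$ has a complex structure for which $\theta$ spans $\wedge^{k,0}N^*$. Projection to degree $k$ identifies this line with the canonical bundle. Hence $TM\cong A\oplus N$ is a sum of complex bundles, with $N$ of rank $k$ and $c_1(N)=0$. This proves ii) and iv).

If $k=2$, put $e=c_1(A)$. The almost complex structure on $A\oplus N$ has
\[
c_1=e,\qquad c_2=c_2(N),\qquad c_3=e\,c_2(N),\qquad p_1=e^2-2c_2(N).
\]
So $c_3=c_1c_2$, whose integral is $24$ times the Todd genus, an integer. Also $e^3-e\,p_1=2c_3$. If this almost complex structure induces the opposite orientation, replace $e$ by $-e$.
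\end{proof}

\section{Lifting of Dirac structures}\label{three}

\subsection{Lifting procedure}

Given an isotropic subbundle $K$, the Dirac reduction of \cite[\S4.1]{BCG} sends a maximal isotropic $L$ to
\[
L_{red}=\frac{L\cap K^\perp+K}{K}\subset K^\perp/K .
\]
Each maximal isotropic $D\subset K^\perp/K$ is the reduction of exactly one $L$ containing $K$, namely its preimage in $K^\perp$. We call this the \emph{lift} of $D$.

These operations make sense for $K\subset E_\C$. To test \eqref{nondeg} after reduction we need a real structure on $K^\perp/K$. As in generalized K\"ahler reduction \cite[\S6.1]{BCG}, we realize the quotient as an orthogonal complement.

\begin{lemma}\label{lift}
Let $K\subset E_\C$ be isotropic, and suppose that the Hermitian form $\IP{v,\overline w}$ is nondegenerate on $K$. Let $E_K$ be the bundle of real vectors orthogonal to $K$.
\begin{itemize}
\item[i)] We have $K^\perp/K\cong E_K\otimes\C$, and the lift $L$ of $D$ satisfies $L\cap\overline L=D\cap\overline D$.
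\item[ii)] If $K$ has rank $n$ and the Hermitian form is definite on $K$, then every lift satisfies $L\cap\overline L=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypothesis says that the pairing puts the isotropic bundles $K$ and $\overline K$ in duality. Therefore
\[
E_\C=K\oplus\overline K\oplus(E_K\otimes\C),\qquad K^\perp=K\oplus(E_K\otimes\C).
\]
Then $L=K\oplus D$ and $\overline L=\overline K\oplus\overline D$, which proves i).

In case ii), the real part of $K\oplus\overline K$ is definite of rank $2n$, so $E_K$ is definite of the opposite sign. The space $D\cap\overline D$ is spanned by real null vectors of $E_K$, and hence vanishes.
\end{proof}

We use two choices of $K$. In both, the lift is integrable when the reduced data are holomorphic, and we verify this on pure spinors.

\subsection{Flat bundles over a Riemann surface}

\begin{prop}\label{family}
Let $M\to\Sigma$ be a flat bundle with fibre $F$ over a Riemann surface. Let $\rho$ be a smooth form on $M$ which, in flat trivializations over holomorphic charts $u$ of $\Sigma$, is given by
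\[
\rho=du\wedge\varphi_u ,
\]
where $\varphi_u$ is a family of untwisted generalized Calabi--Yau structures on $F$ depending holomorphically on $u$. Then $\rho$ is an untwisted generalized Calabi--Yau structure, and its type is one more than that of $\varphi_u$.
\end{prop}

\begin{proof}
Let $K$ be spanned by $\del_{\bar u}$ and $du$. It satisfies the hypothesis of Lemma~\ref{lift}, with $E_K=TF\oplus T^*F$. The form $\rho$ is annihilated by $K$ and by the annihilator $D$ of $\varphi_u$. It is therefore a pure spinor for the lift of $D$, and is nondegenerate by Lemma~\ref{lift}~i). It is closed because $\varphi_u$ is closed on $F$ and $\del_{\bar u}\varphi_u=0$. The statement about the type is immediate.
\end{proof}

\subsection{K\"ahler manifolds}

\begin{prop}\label{kahler}
Let $(X,\omega)$ be a compact K\"ahler manifold. Let $\varphi$ be a holomorphic form of mixed degree which at each point is a pure spinor for $T^{1,0}\oplus T^{*1,0}$. Then
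\[
\rho=e^{i\omega}\wedge\varphi
\]
is a generalized Calabi--Yau structure for every closed real $H$ with $H\wedge\varphi=0$, in particular for $H=0$. Its type at a point is the lowest degree of $\varphi$ there.
\end{prop}

\begin{proof}
The orthogonal map $b(Y+\xi)=Y+\xi-i\,i_Y\omega$ of $E_\C$ satisfies
\[
b(v)\cdot(e^{i\omega}\wedge\varphi)=e^{i\omega}\wedge(v\cdot\varphi).
\]
Put $K=b(T^{0,1})$, so that $K^\perp/K\cong T^{1,0}\oplus T^{*1,0}$. For $W\in T^{0,1}$ we have
\[
\IP{b(W),\overline{b(W)}}=i\,\omega(\overline W,W),
\]
which is definite.

Let $D\subset T^{1,0}\oplus T^{*1,0}$ be the annihilator of $\varphi$. Since $T^{0,1}$ also annihilates $\varphi$, the form $\rho$ is a pure spinor for the lift $b(T^{0,1}\oplus D)$. It is nondegenerate by Lemma~\ref{lift}~ii). Holomorphic forms on $X$ are closed, so $d_H\rho=0$. Finally, multiplication by $e^{i\omega}$ preserves the component of lowest degree.
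\end{proof}

\begin{cor}\label{twoforms}
Let $X$ be compact K\"ahler of complex dimension $k+2$. Let $\theta$ be a pointwise decomposable holomorphic $k$-form and $\Omega$ a holomorphic $(k+2)$-form, without common zeros. Then $e^{i\omega}\wedge(\theta+\Omega)$ is a generalized Calabi--Yau structure. It has type $k$ where $\theta\neq0$ and type $k+2$ elsewhere.
\end{cor}

\begin{proof}
At a point where $\theta\ne0$ we may write $\Omega=\tau\wedge\theta$ with $\tau$ of type $(2,0)$, and then $\theta+\Omega=e^\tau\wedge\theta$. At the other points $\theta+\Omega=\Omega$ is nonzero and decomposable.
\end{proof}

\section{Six-manifolds with unavoidable type change}\label{four}

\begin{theo}\label{main}
For every odd $d\geq1$ there is a K3 bundle $M_d$ over a closed surface of genus $3d+1$ with the following properties.
\begin{itemize}
\item[i)] $M_d$ admits a generalized Calabi--Yau structure with $H=0$. It has type $3$ along $6d$ fibres and type $1$ elsewhere.
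\item[ii)] For no closed 3-form $H$ does $(M_d,H)$ admit a generalized complex structure of constant type with topologically trivial canonical bundle.
\end{itemize}
In particular, every generalized Calabi--Yau structure on $M_d$ changes type, and so does every deformation of it through generalized complex structures.
\end{theo}

Since $\chi(M_d)=-144d$, these manifolds are pairwise not homotopy equivalent. The rest of this section is the proof.

\subsection{A K3 bundle over an elliptic curve}

Let $F$ be the K3 surface
\[
w^2=x_1^6+x_2^6-x_0^6,
\]
a double cover of $\C P^2$. The involution $\iota:w\mapsto-w$ and complex conjugation $c$ generate a group $G\cong\Z_2\times\Z_2$. The $\iota$-invariant part of $H^2(F,\R)$ is spanned by the pull-back $h$ of the hyperplane class, and $c^*h=-h$. Hence
\begin{equation}\label{noinv}
H^2(F,\R)^G=0 .
\end{equation}
The point $o$ given by $[x_0:x_1:x_2]=[1:1:0]$ and $w=0$ is fixed by $G$. In the chart $x_0=1$, the functions $(x_2,w)$ are holomorphic coordinates at $o$. Taking their real and imaginary parts shows that $T_oF$ is the sum of the four real characters of $G$.

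By Yau's theorem \cite{Yau}, the class $h$ contains a unique Ricci-flat K\"ahler form $\omega_1$. Uniqueness gives $\iota^*\omega_1=\omega_1$ and $c^*\omega_1=-\omega_1$. Let $\omega_2+i\omega_3$ be a real multiple of $dx_1\wedge dx_2/w$, normalized so that
\begin{equation}\label{triple}
\omega_i\wedge\omega_j=2\delta_{ij}\,\nu
\end{equation}
for a volume form $\nu$. The form $\omega_2+i\omega_3$ changes sign under $\iota$ and is conjugated by $c$. So $G$ acts on $\omega_1,\omega_2,\omega_3$ by its three nontrivial characters.

Put $\zeta=e^{2\pi i/3}$, and let $C=\C/\Lambda$ be the elliptic curve whose Weierstrass function satisfies $\wp'^2=4(\wp^3-1)$. For $j=1,2,3$, all zeros and poles of $\wp-\zeta^j$ are double. Hence there is a meromorphic function $r_j$ on $\C$ with
\[
r_j^2=\wp-\zeta^j,\qquad r_j(z)=z^{-1}+O(1)\ \text{ near }0 .
\]
It satisfies $r_j(z+\lambda)=\varepsilon_j(\lambda)r_j(z)$ for a character $\varepsilon_j:\Lambda\to\{\pm1\}$. The $\varepsilon_j$ are nontrivial and distinct, since otherwise $r_j$ or $r_i/r_j$ would be an elliptic function with a single simple pole.

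There is therefore a surjection $\kappa:\Lambda\to G$, with kernel $2\Lambda$, such that $\kappa(\lambda)^*\omega_j=\varepsilon_j(\lambda)\omega_j$. We define a flat K3 bundle over $C$ by
\[
P=(\C\times F)/\Lambda,\qquad \lambda\cdot(z,x)=(z+\lambda,\kappa(\lambda)x).
\]

\subsection{The pure spinor}

Write $a\cdot b=\sum a_jb_j$ for $a,b\in\C^3$, and call $a$ \emph{null} if $a\neq0$ and $a\cdot a=0$. The real and imaginary parts of a null vector are orthogonal and of equal length. Fix $q\in\C\setminus\Lambda$.

\begin{lemma}\label{section}
There is a meromorphic map $s:\C\to\C^3$ such that
\begin{itemize}
\item[i)] $s_j(z+\lambda)=\varepsilon_j(\lambda)s_j(z)$ for all $\lambda\in\Lambda$;
\item[ii)] the poles of $s$ are exactly the points of $\Lambda\cup(q+\Lambda)$, and they are simple with null residues;
\item[iii)] $\im s(z)\neq0$ whenever $z$ is not a pole.
\end{itemize}
\end{lemma}

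\begin{proof}
Start with $s^0_j=\zeta^jr_j$. Its residue $a=(\zeta,\zeta^2,1)$ at $0$ is null, and
\[
s^0\cdot s^0=\sum_{j}(\zeta^{2j}\wp-1)=-3 .
\]
So $s^0(z)$ is never a real vector. Put $m=\im s^0(q)\neq0$, and choose a null vector $b$ whose real and imaginary parts are orthogonal to $m$. For $t>0$ define
\[
s_j(z)=s^0_j(z)+t\,b_j\,r_j(z-q).
\]
Properties i) and ii) hold for every $t$.

The function $|\im s|$ descends to $C\setminus\{0,q\}$, so we check iii) there, for small $t$. Near $0$ we have $s=a/z+O(1)$, uniformly for $t\le1$, and $|\im(a/z)|=|a|/(\sqrt2\,|z|)$. So iii) holds on a punctured disc about $0$ independent of $t$.

Since $m\cdot b=0$, the function $\sum_j m_jb_jr_j(z-q)$ is holomorphic at $q$. Hence $m\cdot\im s=m\cdot\im s^0+O(t)$ near $q$. This is positive on a fixed punctured disc about $q$ for all small $t$.

On the compact complement of the two discs, $\im s$ converges uniformly to the nowhere vanishing $\im s^0$ as $t\to0$. This proves iii).
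\end{proof}

We now cancel the poles of $s$ against the zeros of a holomorphic 1-form on a branched cover of $C$. The second pole was introduced so that this cover can have odd degree.

Choose a line bundle $R$ of degree one on $C$ with $R^2=\mathcal O([0]+[q])$. As $R^3$ is very ample, it has a section with three simple zeros, all different from $0$ and $q$. Its cube roots form a smooth connected curve $\Sigma_1$ in the total space of $R$, which is a triple cover of $C$. The ramification divisor is twice the divisor of the tautological section of the pull-back of $R$. So the canonical bundle of $\Sigma_1$ is the pull-back of $R^2$, and $\Sigma_1$ has genus four.

Let $\Sigma\to\Sigma_1$ be a connected unramified cover of degree $d$, and let $f:\Sigma\to C$ be the composite. Then $f$ has odd degree $3d$, the genus of $\Sigma$ is $3d+1$, and $\Sigma$ has a holomorphic 1-form $\alpha$ with divisor
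\[
(\alpha)=f^*([0]+[q]),
\]
consisting of $6d$ simple zeros. Define
\[
M_d=f^*P .
\]

By Lemma~\ref{section}~i), the 2-form $\tau=\sum_j s_j(z)\,\omega_j$ descends to $P$, with poles along two fibres. We pull it back to $M_d$ and, using \eqref{triple}, set
\begin{equation}\label{rho}
\rho=\alpha\wedge e^{\tau}=\alpha+\sum_j s_j\,\alpha\wedge\omega_j+(s\cdot s)\,\alpha\wedge\nu .
\end{equation}
The residues of $s$ are null, so $s\cdot s$ has at most simple poles. Thus $s_j\alpha$ and $(s\cdot s)\alpha$ are holomorphic. It follows that $\rho$ is smooth on $M_d$ and is locally of the form $du\wedge\varphi_u$, where $\varphi_u$ is a holomorphic family of closed forms on $F$.

Where $\alpha\neq0$, the form $\varphi_u$ is a nonzero multiple of $e^\tau$. By Lemma~\ref{section}~iii),
\[
(\im\tau)^2=2|\im s|^2\,\nu\neq0,
\]
so $\varphi_u$ is a generalized Calabi--Yau structure of type $0$.

At a zero of $\alpha$ we have $\varphi_u=\sigma+\mu\,\nu$, where $\mu\in\C$ and $\sigma=\sum v_j\omega_j$ for a null vector $v$. Then $\sigma\wedge\sigma=0$, so $\sigma$ is decomposable, and $\sigma\wedge\overline\sigma=2|v|^2\nu\ne0$. Hence
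\[
\varphi_u=\exp\Big(\frac{\mu\,\overline\sigma}{2|v|^2}\Big)\wedge\sigma
\]
is a generalized Calabi--Yau structure of type $2$.

Proposition~\ref{family} now proves part i) of Theorem~\ref{main}.

\subsection{Exclusion of constant type}

Write $M=M_d$, and let $x\in H^2(M,\Z)$ be the pull-back of the positive generator of $H^2(\Sigma,\Z)$. The fixed point $o$ defines a section $\Sigma_o\subset M$, on which $x$ evaluates to $1$.

\begin{lemma}\label{topology}
We have $H^2(M,\R)=\R x$, and
\[
\chi(M)=-144d,\qquad \int_M x\,p_1=-48,\qquad \IP{w_2(M),[\Sigma_o]}=1 .
\]
\end{lemma}

\begin{proof}
The index of $f_*\pi_1(\Sigma)$ in $\Lambda$ divides $\deg f$, so it is odd. The monodromy group of $M$ is therefore all of $G$. Thus $M=(\widetilde\Sigma\times F)/G$ for a connected $G$-cover $\widetilde\Sigma$ of $\Sigma$. As $H^1(F,\R)=0$, equation \eqref{noinv} gives
\[
H^2(M,\R)=H^2(\Sigma,\R)\oplus H^2(F,\R)^G=\R x .
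\]
Next, $\chi(M)=24\chi(\Sigma)=-144d$. A fibre is Poincar\'e dual to $x$ and has trivial normal bundle, so $\int_Mx\,p_1=3\,\mathrm{sign}(F)=-48$.

The normal bundle of $\Sigma_o$ is the pull-back of the flat bundle on $C$ with fibre $T_oF$. This flat bundle is a sum of four real line bundles whose first Stiefel--Whitney classes are $0,y_1,y_2,y_1+y_2$, where $y_1,y_2$ is a basis of $H^1(C,\Z_2)$. Since $y_1^2=y_2^2=0$, its total Stiefel--Whitney class is
\[
(1+y_1)(1+y_2)(1+y_1+y_2)=1+y_1y_2 .
\]
The class $y_1y_2$ is nonzero, and so is its pull-back by the map $f$ of odd degree. Since $T\Sigma$ is spin, the last formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part ii)]
We go through the cases of Proposition~\ref{constant}. Type $0$ is impossible because $H^2(M,\R)=\R x$ and $x^2=0$. Type $1$ is impossible because $\chi(M)\neq0$, and type $3$ because $w_2(M)\neq0$.

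For type $2$, let $e$ be an integral lift of $w_2(M)$ satisfying \eqref{typetwo}. In real cohomology $e=\ell x$, where $\ell=\IP{e,[\Sigma_o]}$ is an odd integer by Lemma~\ref{topology}. Equation \eqref{typetwo} becomes $48\ell=-288d$. So $\ell=-6d$ is even, a contradiction.
\end{proof}

\section{Type change on projective manifolds}\label{five}

The structures \eqref{rho} change type in real codimension two. Lifting through a K\"ahler form produces other kinds of type change.

\subsection{Isolated points of type change}

\begin{example}
Let $X=C_1\times C_2\times C_3$ be a product of curves of genus two. On each $C_j$ choose holomorphic 1-forms $\alpha_j,\beta_j$ without common zeros, the zeros of $\alpha_j$ being simple. By Corollary~\ref{twoforms},
\[
e^{i\omega}\wedge(\alpha_1+\alpha_2+\alpha_3+\beta_1\wedge\beta_2\wedge\beta_3)
\]
is a generalized Calabi--Yau structure. It has type $3$ at exactly eight points and type $1$ elsewhere.
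\end{example}

Near such a point, the closed form $\rho_1$ is the differential of a function with an isolated critical point. Every holomorphic singularity occurs in this way.

\begin{theo}
Let $g:(\C^3,0)\to(\C,0)$ be a holomorphic germ with an isolated critical point. There is a projective threefold with ample canonical bundle, carrying an untwisted generalized Calabi--Yau structure of type $1$ outside a finite set, such that $\rho_1=dg$ in holomorphic coordinates at one point of that set.
\end{theo}

\begin{proof}
Let $A$ be an abelian fourfold with linear coordinates $z_0,\dots,z_3$, and let $X\subset A$ be a smooth ample divisor. Put
\[
\theta=dz_0|_X,\qquad \Omega=dz_1\wedge dz_2\wedge dz_3|_X .
\]
At a zero of $\theta$ the tangent space of $X$ is $\ker dz_0$, so $\Omega\neq0$ there and Corollary~\ref{twoforms} applies. The canonical bundle $\mathcal O_A(X)|_X$ is ample and is trivialized by $\Omega$ on the zero set of $\theta$. That set is therefore finite.

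It remains to choose $X$. By finite determinacy \cite[Ch.~I, \S2.2]{GLS}, there is an $r\ge1$ such that every germ with the same $r$-jet as $g$ becomes $g$ after a holomorphic change of coordinates. Take an ample line bundle on $A$ so positive that its sections realize all $r$-jets at $0$, and those with zero $r$-jet have no other common zero.

In a local trivialization, consider the sections whose $r$-jet at $0$ is a scalar multiple of that of $z_0-g(z_1,z_2,z_3)$. They form a linear system whose only base point is $0$. Its general member $X$ is smooth away from $0$ by Bertini's theorem. Near $0$ it is a graph $z_0=\tilde g(z_1,z_2,z_3)$, where $\tilde g$ has the same $r$-jet as $g$, and there $\rho_1=d\tilde g$.
\end{proof}

Isolated type change can also be unavoidable, once the twisting class is fixed.

\begin{example}
Let $S$ be the theta divisor in the Jacobian of a smooth plane quartic. It is a smooth surface with $c_1^2=c_2=6$. Its signature is $-2$, so it is not spin. As in the previous proof, $S$ has a holomorphic 1-form $\alpha_S$ with finitely many zeros and a holomorphic 2-form $\beta_S$ which vanishes at none of them. On $X=C_1\times S$ put
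\[
\theta=\alpha_1+\alpha_S,\qquad \Omega=\beta_1\wedge\beta_S,\qquad H=i\,\theta\wedge\overline\theta\wedge\gamma,
\]
where $\gamma$ is a closed, non-exact real 1-form on $S$. Since $H\wedge(\theta+\Omega)=0$, we obtain a generalized Calabi--Yau structure on $(X,H)$ with finitely many points of type change.

The K\"unneth component of $[H]$ in $H^2(C_1)\otimes H^1(S)$ is nonzero. Moreover $\chi(X)=-12$ and $w_2(X)\neq0$. By Proposition~\ref{constant}, $(X,H)$ has no generalized Calabi--Yau structure of constant type.
\end{example}

\subsection{Simply connected examples}

We now show that the bounds on $k$ in Proposition~\ref{necessary} are sharp.

\begin{theo}
A compact generalized Calabi--Yau manifold of dimension $2n$, with nonconstant type of minimum $k$, exists if and only if $1\le k\le n-2$. A simply connected one exists if and only if $2\le k\le n-2$. In both cases it may be taken to be projective, with $H=0$.
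\end{theo}

\begin{proof}
Necessity is Proposition~\ref{necessary}. For existence, taking products with the symplectic manifold $\C P^{n-k-2}$ reduces us to $n=k+2$.

Let $B\subset\C P^1\times\C P^k$ be a smooth hypersurface of bidegree $(2,k+1)$, with projection $\pi:B\to\C P^1$. It has a nowhere vanishing holomorphic $k$-form $\eta$, and it is simply connected for $k\geq2$ by the Lefschetz theorem. Let $Y\subset\C P^1\times\C P^3$ be the total space of a Lefschetz pencil of quartics. Its projection $\varpi:Y\to\C P^1$ has a finite nonempty set of critical points.

After a M\"obius transformation, $\pi$ and $\varpi$ have no common critical value. Then
\[
Z=B\times_{\C P^1}Y\subset B\times\C P^3
\]
is a smooth hypersurface. By adjunction its canonical bundle is the pull-back of $\mathcal O_{\C P^1}(1)$. So $Z$ has a holomorphic $(k+2)$-form $\Omega$ which vanishes only over one regular value of $\varpi$.

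Let $p:Z\to B$ be the projection and put $\theta=p^*\eta$, a decomposable form. It vanishes exactly where $p$ is not a submersion, that is, over the critical points of $\varpi$. This set is nonempty and disjoint from the zeros of $\Omega$. Corollary~\ref{twoforms} gives a structure with types $k$ and $k+2$.

Suppose that $k\geq2$. Let $B^\circ\subset B$ be the complement of the smooth divisors lying over the critical values of $\varpi$. Then $Z^\circ=p^{-1}(B^\circ)$ is a K3 bundle over $B^\circ$, so $\pi_1(Z^\circ)=\pi_1(B^\circ)$. This group is normally generated by meridians of the removed divisors. Each meridian bounds a small disc in $B$, and the disc lifts to $Z$ through a smooth point of the nodal quartic. Hence the surjection $\pi_1(Z^\circ)\to\pi_1(Z)$ is trivial, and $Z$ is simply connected.
\end{proof}

\section{Type change and the $\del\delbar$-lemma}\label{six}

A generalized Calabi--Yau structure decomposes the complex forms as $U^{-n}\oplus\dots\oplus U^n$, where $U^{n-j}=\wedge^j\overline L\cdot\rho$. We use the following standard facts \cite{GuGC,Cav}.
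\begin{itemize}
\item Clifford multiplication by $L$ maps $U^j$ to $U^{j+1}$, and $U^{-n}$ is spanned by $\overline\rho$.
\item We have $d_H=\del+\delbar$, where $\del$ and $\delbar$ have degrees $+1$ and $-1$, and the $\delbar$-complex is elliptic.
\item The Mukai pairing puts $U^j$ and $U^{-j}$ in duality. After integration, $\delbar$ is its own transpose up to sign.
\end{itemize}
The $\del\delbar$-lemma is the condition
\[
\ker\del\cap\mathrm{im}\,\delbar=\mathrm{im}\,\del\cap\ker\delbar=\mathrm{im}\,\del\delbar .
\]
It holds for both structures of a compact generalized K\"ahler manifold \cite{GuH}.

The case $k=1$ of the next theorem parallels a result of \cite{ACRT}: on a compact complex $\del\delbar$-manifold with trivial canonical bundle, the Albanese map is a submersion.

\begin{theo}
Let $\rho$ be a generalized Calabi--Yau structure of minimal type $k$ on a compact manifold, satisfying the $\del\delbar$-lemma. Suppose either that $k=1$, or that $H=0$ and $\rho_k\wedge\overline{\rho_k}$ is not exact. Then the type is constant.
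\end{theo}

\begin{proof}
Put $\theta=\rho_k$, and suppose that $\theta$ has a zero. At every point $\theta$ is either zero or a product of $k$ elements of $L$, so $\theta\wedge$ maps $U^j$ to $U^{j+k}$. Since $\theta$ is closed, this operator commutes up to sign with $d_H$, and hence with $\del$ and $\delbar$. In particular the section $\psi=\theta\wedge\overline\rho$ of $U^{k-n}$ is both $\del$-closed and $\delbar$-closed.

Let $\varphi$ be any $\delbar$-closed section of $U^{n-k}$. Then $\theta\wedge\varphi=u\rho$ for a smooth function $u$, and $du\wedge\rho=\delbar(u\rho)=0$. So $du$ is a section of $L$, and $u$ is constant by Lemma~\ref{max}. It vanishes at the zero of $\theta$, and hence everywhere. Therefore
\[
\int_M(\psi,\varphi)=\pm\int_M(\overline\rho,\theta\wedge\varphi)=0 .
\]
By ellipticity and duality, $\psi$ is $\delbar$-exact. The $\del\delbar$-lemma then gives $\psi=\del\delbar\beta$ for a section $\beta$ of $U^{k-n}$. Thus $\psi=d_H\gamma$, where $\gamma=\delbar\beta$ is a section of $U^{k-n-1}$.

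If $H=0$, the component of this equation in degree $2k$ shows that $\theta\wedge\overline\theta$ is exact. This contradicts the second hypothesis.

If $k=1$, then $\gamma=h\overline\rho$ for a function $h$, and $(dh-\theta)\wedge\overline\rho=0$. So $dh-\theta$ is a closed section of $\overline L$, and its sum with $\theta$ is exact. Lemma~\ref{max} gives $\theta\equiv0$, again a contradiction.
\end{proof}

By Proposition~\ref{necessary}, type change in dimension six requires $k=1$, which gives the following.

\begin{cor}
A compact generalized Calabi--Yau six-manifold satisfying the $\del\delbar$-lemma has constant type. In particular, no generalized Calabi--Yau structure on $M_d$ satisfies the $\del\delbar$-lemma or belongs to a generalized K\"ahler pair.
\end{cor}

\end{document}
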